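\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\scl}{sc}

\begin{document}
\title{Fourier bases of self-affine measures with four digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
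Let $\mu_{M,D}$ be the self-affine measure associated with an arbitrary expansive real matrix $M\in M_n(\R)$ and an arbitrary four-point set $D\subset\R^n$. We prove that $\mu_{M,D}$ is spectral if and only if $(M,D)$ satisfies an explicit parity condition, which we call admissibility with delay. This extends the theorem of Chen, Liu and Wang on planar integer matrices with digits $\{0,\alpha,\beta,-\alpha-\beta\}$, and the one-dimensional classification of An, He and Lai. We also show that Fuglede's conjecture holds, in every dimension, for integral self-affine sets with $\#D=|\det M|=4$.
\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is a \emph{spectral measure} if $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi\ii\ip{\lambda}{x}}:\lambda\in\Lambda\}$. The set $\Lambda$ is then a \emph{spectrum} of $\mu$. A set of positive measure is a \emph{spectral set} if its normalized Lebesgue measure is spectral. The subject goes back to the conjecture of Fuglede \cite{Fug} that the spectral sets are exactly the translational tiles. Singular spectral measures without atoms were discovered by Jorgensen and Pedersen \cite{JP}, and self-affine measures have been the main source of examples ever since.

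Let $M\in M_n(\R)$ be \emph{expansive}, so that its eigenvalues have modulus greater than one, and let $D\subset\R^n$ be finite. The maps $x\mapsto M^{-1}(x+d)$, $d\in D$, determine \cite{Hut} the \emph{self-affine set} $T(M,D)=\sum_{j\ge1}M^{-j}D$ and the \emph{self-affine measure}
\begin{equation}\label{mu}
\mu_{M,D}=\delta_{M^{-1}D}*\delta_{M^{-2}D}*\cdots,
\end{equation}
where $\delta_E$ is the uniform probability measure on $E$.

\begin{de}
Let $M\in M_n(\Z)$ be expansive and let $D\subset\Z^n$. The pair $(M,D)$ is \emph{admissible} if there is $S\subset\Z^n$ with $\#S=\#D$ for which $(\#D)^{-1/2}(e^{2\pi\ii\ip{M^{-1}d}{s}})_{d\in D,s\in S}$ is a unitary matrix.
\end{de}

Admissible pairs generate spectral measures. This was proved by {\L}aba and Wang \cite{LaW} on the line and by Dutkay, Haussermann and Lai \cite{DHL} in general. The converse fails for four digits, as $M=4$, $D=\{0,1,8,9\}$ shows. Two classifications of four-digit spectral measures are closest to our work. An, He and Lai \cite{AHL} settled the case $n=1$, using the product-form Hadamard triples of \cite{AL}. Chen, Liu and Wang \cite{CLW} considered $M\in M_2(\Z)$ and
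\begin{equation}\label{clw}
D=\{0,\alpha,\beta,-\alpha-\beta\}
\end{equation}
with linearly independent $\alpha,\beta\in\Z^2$. They proved that $\mu_{M,D}$ is spectral exactly when a linear change of coordinates makes $(M,D)$ admissible, and they asked what happens for collinear digits.

For general integer data with four digits, Wang and Tang \cite{WT} recently showed that spectrality forces $\det M$ to be even. For real matrices there is the further problem of showing that spectrality forces any integrality at all. On the line this was done by Dai \cite{Dai} for two digits, by Dai, He and Lau \cite{DHLau} for consecutive digits, and by Lu \cite{Lu} for all integer digit sets. The planar results known to us concern special matrices, such as triangular ones \cite{CA}, or the existence of infinite orthogonal sets \cite{Li}. This leads to the following question.

\medskip
{\bf (Qu 1):} For which expansive $M\in M_n(\R)$ and which four-point sets $D\subset\R^n$ is $\mu_{M,D}$ a spectral measure?
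\medskip

We answer {\bf (Qu 1)} completely. Each ordering of the four digits gives a representation
\begin{equation}\label{D}
D=d+\{0,\ u,\ v,\ v+u'\}.
\end{equation}

\begin{de}\label{delay}
Let $r\in\{0,1,2,\dots\}\cup\{\infty\}$. The pair $(M,D)$ is \emph{admissible with delay $r$} if, for some representation \eqref{D}, there are $\xi,\eta\in\R^n$ such that
\begin{enumerate}[(a)]
\item $\ip{\xi}{u},\ \ip{\xi}{u'},\ \ip{\eta}{v}\in\frac12+\Z$;
\item $\ip{\xi}{M^ku},\ \ip{\xi}{M^ku'},\ \ip{\eta}{M^kv}\in\Z$ for all integers $k\ge1$;
\item $\ip{\xi}{M^kv}\in\Z$ for all integers $k>r$, and $\ip{\eta}{M^ku},\ \ip{\eta}{M^ku'}\in\Z$ for all integers $k\ge-r$.
\end{enumerate}
\end{de}

Delay $0$ is a coordinate-free version of admissibility, and a positive finite delay corresponds to the product forms of \cite{AL}. For instance, $(4,\{0,1,8,9\})$ has delay $1$, with $u=u'=8$, $v=1$, $\xi=\frac1{16}$ and $\eta=\frac12$. For $r=\infty$, condition (c) says that $\eta$ is orthogonal to the $M$-invariant subspace generated by $u$ and $u'$, because $M^k\to0$ as $k\to-\infty$. This case is a skew product (compare \cite{DHL,LR}) and does not occur on the line.

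Our main result is the following.

\begin{thm}\label{main}
Let $M\in M_n(\R)$ be expansive and let $D\subset\R^n$ have four elements. Then $\mu_{M,D}$ is a spectral measure if and only if $(M,D)$ is admissible with some delay $r\in\{0,1,2,\dots\}\cup\{\infty\}$.
\end{thm}

For the digit sets \eqref{clw} the delay can be removed. The theorem of \cite{CLW} then holds with no integrality hypothesis, and its question on collinear digits is answered whenever the four digits are distinct.

\begin{thm}\label{main2}
Let $M\in M_2(\R)$ be expansive, and let $D\subset\R^2$ be a four-point set of the form \eqref{clw}. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\mu_{M,D}$ is a spectral measure;
\item $(QMQ^{-1},QD)$ is admissible for some invertible $Q\in M_2(\R)$;
\item $\alpha,\beta$ are linearly independent, $\operatorname{tr}M$ and $\det M$ are integers, and each entry of the matrix of $M$ in the basis $\alpha,\beta$ is a fraction with even numerator and odd denominator.
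\end{enumerate}
\end{thm}

The same method classifies the integral self-affine tiles with four digits and proves Fuglede's conjecture for them. The case $n=1$ is due to Fu, He and Lau \cite{FHL}; for planar sets with three digits, see \cite{CLZ}.

\begin{thm}\label{main3}
Let $M\in M_n(\Z)$ be expansive and let $D\subset\Z^n$, with $\#D=|\det M|=4$. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $T(M,D)$ is a translational tile;
\item $T(M,D)$ is a spectral set;
\item $(M,D)$ is admissible with some delay.
\end{enumerate}
\end{thm}

These results rest on two theorems, for which we need some notation. Given \eqref{D}, put $w_1=u+u'$, $w_2=u-u'$ and $w_3=2v+u'-u$. Then
\[
D=d+\Big\{0,\ \frac{w_1+w_2}2,\ \frac{w_2+w_3}2,\ \frac{w_1+w_3}2\Big\},
\]
so permuting the $w_i$ amounts to reordering the digits. To $\lambda\in\R^n$ we attach the array $X(\lambda)$ with entries
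\[
X_{i,j}(\lambda)=\ip{\lambda}{M^{-j}w_i}\qquad(\text{row }i\in\{1,2,3\},\ \text{column }j\in\Z).
\]
The letter $A$ always denotes the shift $(Ax)_j=x_{j-1}$ of sequences or of columns. Thus $AX(\lambda)=X(M^*\lambda)$, where $M^*$ is the transpose of $M$.

For $I\subset\{1,2,3\}$, replace the rows of $X(\lambda)$ outside $I$ by zero. Those of the resulting arrays whose entries are all rational form an $A$-invariant space of dimension at most $n$ over $\Q$. This space splits into invariant subspaces as $\cU_I\oplus\cN_I$, where all eigenvalues of $A$ on $\cU_I$, and none on $\cN_I$, are algebraic integers.

Fix $q\ge1$ such that no quotient of two distinct eigenvalues of $M^q$ is a root of unity. A \emph{track} is a set $\{i\}\times(j+q\Z)$. An \emph{odd vector} is a nonzero, finitely supported integer array $\kappa$ whose nonzero entries are odd and whose column sums are even. It \emph{annihilates} a set of arrays if $\kappa\cdot x=\sum_a\kappa_ax_a$ vanishes on that set.

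\begin{thm}\label{nec}
Suppose that $\mu_{M,D}$ is spectral, and let $\#I\ge2$. There is a nonempty union of tracks $S\subset I\times\Z$ with the following property: no odd vector whose support lies in $I\times\Z$ and meets $S$ annihilates $\{U\in\cU_I:\ U=0\text{ outside }S\}$.
\end{thm}

\begin{thm}\label{suf}
If $(M,D)$ is admissible with some delay, then $\mu_{M,D}$ is spectral.
\end{thm}

The main difficulty lies in Theorem \ref{nec}. An identity special to four digits turns a spectrum into a partition of a product probability space into boxes. This idea is related to the equivalence between spectra and tilings of the cube \cite{IP,LRW}, and to the selection of subspectra in \cite{DL,CLW}. After a suitable conditioning, the frequencies that remain lie in finitely many cosets of a group of rational arrays; other finiteness arguments of this kind appear in \cite{Lu,WT}. An odd vector as in the theorem would force their components in $\cN_I$ to be large with probability bounded below, and a tail estimate excludes this. A $2$-adic computation then converts the absence of odd vectors into Definition \ref{delay}.

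Section 2 contains the preliminary lemmas. Theorems \ref{nec} and \ref{suf} are proved in Sections 3 and 4. In Section 5 we deduce Theorems \ref{main}--\ref{main3}, and end with examples and a question.

\section{Preliminaries}

We write $\mu=\mu_{M,D}$ and $\N=\{1,2,\dots\}$. In estimates, $c$ and $C$ are positive constants that depend only on the fixed data. By \eqref{mu},
\[
\hat\mu(\lambda)=\prod_{j\ge1}m_D(M^{*-j}\lambda),\qquad m_D(\lambda)=\frac14\sum_{d\in D}e^{2\pi\ii\ip{\lambda}{d}}.
\]
A set $\Lambda$ is \emph{orthogonal} if $\hat\mu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$.

\begin{thm}[\cite{JP}]\label{JP}
If $\Lambda$ is orthogonal, the function $y\mapsto\sum_{\lambda\in\Lambda}|\hat\mu(y+\lambda)|^2$ is continuous. It is identically $1$ if and only if $\Lambda$ is a spectrum.
\end{thm}

Put
\[
p(t)=\cos^2\frac{\pi t}2,\qquad \Phi(t_1,\dots,t_k)=\prod_{i=1}^kp(t_i)+\prod_{i=1}^kp(t_i+1).
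\]
The function $\Phi$ is unchanged when integers of equal parity are added to its arguments. It vanishes exactly when one argument is an odd integer and another is an even integer. Moreover $\Phi(t_1)=1$ and
\begin{equation}\label{split}
\Phi(t_1,\dots,t_k)+\Phi(t_1,\dots,t_{k-1},t_k+1)=\Phi(t_1,\dots,t_{k-1}).
\end{equation}
The differences of distinct digits are the vectors $\pm\frac12(w_i\pm w_k)$, $i<k$. With $t_i=\ip{\lambda}{w_i}$ we therefore have $|m_D(\lambda)|^2=\frac14(1+\sum_{i<k}\cos\pi t_i\cos\pi t_k)=\Phi(t_1,t_2,t_3)$. Hence
\begin{equation}\label{prod}
|\hat\mu(\lambda)|^2=\prod_{j\ge1}\Phi\big(X_{1,j}(\lambda),X_{2,j}(\lambda),X_{3,j}(\lambda)\big).
\end{equation}

A \emph{lift} of $\lambda$ is an array $x\in(\R/2\Z)^{\{1,2,3\}\times\N}$ of the form $x_{i,j}=X_{i,j}(\lambda)+\epsilon_j$, where $\epsilon_j\in\{0,1\}$ and $\epsilon_j=0$ for large $j$. Put $P(x)=\prod_ap(x_a)$. We say that $x$ and $y$ \emph{conflict} at the coordinate $a$ if $x_a-y_a=1$ in $\R/2\Z$.

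\begin{lemma}\label{lift}
\begin{enumerate}[(i)]
\item The sum of $P(x)$ over the lifts of $\lambda$ is $|\hat\mu(\lambda)|^2$.
\item Two distinct lifts of $\lambda$ conflict at all three coordinates of some column.
\item If the $j$th factor in \eqref{prod} vanishes at $\lambda-\lambda'$, then any lift of $\lambda$ and any lift of $\lambda'$ conflict at one coordinate of column $j$ and coincide at another.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), sum over the $\epsilon$ supported in $[1,k]$ and let $k\to\infty$. Part (ii) is clear, and (iii) follows from the description of the zeros of $\Phi$.
\end{proof}

A \emph{recurrence space} is a finite-dimensional real or rational $A$-invariant space of two-sided sequences, or of arrays with finitely many rows, on which all eigenvalues of $A$ have modulus greater than one. Its elements decay exponentially at $+\infty$. It is \emph{nondegenerate} if no quotient of two distinct eigenvalues is a root of unity. For example, the restrictions of the arrays $X(\lambda)$ to a track form a nondegenerate recurrence space. We use Schmidt's bound on zero multiplicity in the following form.

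\begin{thm}[\cite{Sch}]\label{Sch}
For each nondegenerate recurrence space of sequences there is an integer $R$ such that every nonzero element has fewer than $R$ zeros.
\end{thm}

A $k$-dimensional recurrence space of sequences is the solution space of a linear recurrence of order $k$. For each $m$, its elements $W$ are therefore parametrized by the vectors $W^{[m]}=(W(m),\dots,W(m+k-1))$.

\begin{lemma}\label{den}
\begin{enumerate}[(i)]
\item If a sequence in a real recurrence space of dimension at most $n$ has $2n$ consecutive rational terms, then all its terms are rational.
\item If a sequence $W$ in a fixed nondegenerate rational recurrence space takes integer values at $R$ points of $[m-h,m+h]$, then $W^{[m]}$ has a common denominator at most $C^{h+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The coefficients of the minimal recurrence solve a nonsingular Hankel system formed from the given terms, so they are rational.

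(ii) By Theorem \ref{Sch}, the evaluations at the $R$ points span the dual space. As linear forms in $W^{[m]}$, they have rational coefficients with numerators and a common denominator bounded by $C^{h+1}$. Choose a basis among them and apply Cramer's rule.
\end{proof}

The \emph{scale} of a nonzero sequence $N$ in a recurrence space is $\scl(N)=\max\{m:|N(m)|\ge1\}$, and we put $\scl(0)=-\infty$. If $T=\scl(N)$, then $|N^{[T]}|\asymp1$. Consequently, for $h\ge0$,
\begin{equation}\label{scale}
ce^{ch}\le|N^{[T-h]}|\le C^{h+1},\qquad |N^{[T+h]}|\le Ce^{-ch}.
\end{equation}
Part (ii) of the next lemma adapts the argument behind the logarithmic Fourier decay in \cite{DFW,Dai}.

\begin{lemma}\label{arith}
Let $\cU\oplus\cN$ be a nondegenerate rational recurrence space of sequences, with $A$-invariant summands. Suppose that all eigenvalues on $\cU$, and none on $\cN$, are algebraic integers. Let $\cN_0\subset\cN$ be a finitely generated group. There are positive constants $\delta,\delta_0,C_0,k_0$ with the following properties.
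\begin{enumerate}[(i)]
\item Let $\ell$ be a large integer, let $U\in\cU$, and let $N_1,N_2\in\cN_0$ have scale at most $(1+\delta)\ell$. If $U+N_1-N_2$ takes integer values at $R$ points of $[(1-\delta)\ell,(1+\delta)\ell]$, then $N_1=N_2$.
\item For $0\ne N\in\cN$ and $h\ge C_0$, the interval $(\scl(N)-C_0h,\ \scl(N)-h]$ contains a block of $k_0$ consecutive integers such that, for every $U\in\cU$, some value of $U+N$ on the block has distance at least $\delta_0$ from $\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that, for $0\neq N\in\cN$ and $h\ge0$,
\begin{equation}\label{liou}
N^{[m]}\text{ and }N^{[m-h]}\text{ are integer vectors}\quad\Longrightarrow\quad|N^{[m]}|\ge ce^{ch}.
\end{equation}
We may take $m=0$. Let $f$ be an irreducible factor of the minimal polynomial $f_N$ of $N$, with root $\theta$. Identify $\ker f(A)$ with $\Q(\theta)$ so that $A$ is multiplication by $\theta$. Only finitely many operators $(f_N/f)(A)$ occur. Hence a fixed integer multiple of $(f_N/f)(A)N$ is a number $z\ne0$ such that $z$ and $\theta^hz$ are algebraic integers. Some prime ideal $\mathfrak p$ has negative exponent in $\theta$, and then $\mathfrak p^h$ divides $z$. Thus $2^h\le|\operatorname{Norm}z|\le C|N^{[0]}|^{\deg f}$, which gives \eqref{liou}.

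(i) Suppose that $N=N_1-N_2\ne0$. The projection onto $\cN$ commutes with $A$, so Lemma \ref{den}(ii) shows that $N^{[\ell]}$ has a denominator at most $C^{\delta\ell+1}$. Its norm has a bound of the same form by \eqref{scale}, and $N^{[0]}$ has a bounded denominator. Clearing denominators and using \eqref{liou}, we get $ce^{c\ell}\le C^{\delta\ell+1}$, with constants independent of $\delta$. This is false for small $\delta$ and large $\ell$.

(ii) Put $T=\scl(N)$, and let $g\in\Z[z]$ be the characteristic polynomial of $A$ on $\cU$. Then $N'=g(A)N$ equals $g(A)(U+N)$ for every $U\in\cU$. As $g(A)$ is invertible on $\cN$, we have $|N'^{[m]}|\asymp|N^{[m]}|$. Suppose that $N'$ is within $\delta_1$ of $\Z$ throughout $[T-C_1h,T-h]$. If $\delta_1$ is small, the nearest integers satisfy the recurrence of $\cN$ on this interval, so they are the values of some $Z\in\cN$. For large $h$, \eqref{scale} gives $0<|Z^{[T-2h]}|\le C^h$. By \eqref{liou}, $C^h\ge ce^{c(C_1-2)h}$, which is false if $C_1$ is large. So some $N'(m)$, with $m$ in the interval, has distance at least $\delta_1$ from $\Z$. This number is a fixed integer combination of the values of $U+N$ on $[m-\deg g,m]$, which is the required block.
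\end{proof}

Finally, let $\cU$ be a rational recurrence space whose eigenvalues are algebraic integers. We regard $\cU\otimes\Q_2$ as a space of sequences or arrays with $2$-adic entries. By Hensel's lemma, the characteristic polynomial of $A$ factors over $\Z_2$ as $f_0f_1$, where $f_0$ is a power of $z$ modulo $2$ and $f_1(0)$ is odd. Accordingly,
\begin{equation}\label{2adic}
\cU\otimes\Q_2=\cU^0\oplus\cU^1.
\end{equation}
On $\cU^0$ we have $A^k\to0$ as $k\to\infty$. Every finitely generated $A$-invariant $\Z_2$-submodule is the sum of its parts in $\cU^0$ and $\cU^1$, and $A$ is bijective on the second part.

\section{Proof of Theorem \ref{nec}}

We begin with the tail estimate. It uses only orthogonality, in the form of conflicts.

\begin{pro}\label{tail}
Let $\cU,\cN,\cN_0$ be as in Lemma \ref{arith}. Let $B$ be a finite set, and for $b\in B$ let $\kappa_b$ be an odd integer and $\zeta_b$ a real sequence tending to $0$. Let $\cI\supset B\times\N$ be countable, and let $\cE\subset(\R/2\Z)^{\cI}$ be a countable family in which any two members conflict. Suppose that each $x\in\cE$ comes with $U_b^x\in\cU$ and $N_b^x\in\cN_0$ such that, for all $m\in\N$,
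\begin{align}
x_{b,m}&\equiv\zeta_b(m)+U_b^x(m)+N_b^x(m)\pmod1\qquad(b\in B),\label{h1}\\
\sum_{b\in B}\kappa_bx_{b,m}&\equiv\sum_{b\in B}\kappa_b\big(\zeta_b(m)+N_b^x(m)\big)\pmod2.\label{h2}
\end{align}
Put $\scl(x)=\max_b\scl(N_b^x)$ and $P_k(x)=\prod_{a\notin B\times\{k\}}p(x_a)$. Then
\[
\lim_{\ell\to\infty}\ \sup_k\sum_{x\in\cE,\ \scl(x)\ge\ell}P_k(x)=0.
\]
\end{pro}
\begin{proof}
By summing over a geometric sequence of scales, it suffices to prove that $\sum_xP_k(x)\le C\ell^{-c}$ for large $\ell$ and every finite subfamily with $\ell\le\scl(x)\le(1+\delta)\ell$ and $P_k(x)>0$. We rename this subfamily $\cE$.

\smallskip
{\bf Step 1.} \emph{Special coordinates.} Divide $[(1-\delta)\ell,\ell)$ into $\#B$ equal intervals. For each $x$, one of them contains none of the numbers $\scl(N_b^x)$. Let $\ell_0$ be its midpoint, and let $B^+=\{b:\scl(N_b^x)>\ell_0\}\neq\emptyset$. After splitting $\cE$ into boundedly many parts, we may assume that $\ell_0$ and $B^+$ do not depend on $x$. By \eqref{scale} and \eqref{h2}, uniformly in $x$ and $m\ge\ell_0$,
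\begin{equation}\label{phase}
\sum_{b\in B}\kappa_bx_{b,m}\equiv Y^x(m)+o(1)\pmod 2,\qquad Y^x:=\sum_{b\in B^+}\kappa_bN_b^x,
\end{equation}
as $\ell\to\infty$.

Let $N=N_b^x$ with $b\in B^+$. Then $\scl(N)-\ell_0\ge c\ell$. Applying Lemma \ref{arith}(ii) along a geometric sequence of values of $h$, we find $s$ disjoint blocks in $[\ell_0,\scl(N)]\setminus\{k\}$, where $s\asymp\log\ell$ is the same for all $N$. Their union $H(N)$ is chosen to depend only on $N$. We call the coordinates $(b,m)$ with $b\in B^+$ and $m\in H(N_b^x)$ \emph{special for $x$}. There are $O(s)$ of them, and \eqref{h1} gives
\begin{equation}\label{dist}
\sum_{m\in H(N_b^x)}\sin^2\frac{\pi x_{b,m}}2\ge c_1s\qquad(b\in B^+)
\end{equation}
for a constant $c_1>0$.

\smallskip
{\bf Step 2.} \emph{Random thresholds.} We use a variant of Bell's hidden-variable model for a spin \cite{Bell}. A number $\tau$ \emph{accepts} $t\in\R/2\Z$ if $t\in(\tau-1,\tau]+2\Z$. It accepts exactly one of $t$ and $t+1$. If $\tau$ has density $\frac\pi2\sin\pi\tau$ on $(0,1)$, it accepts $t$ with probability $p(t)$.

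Take independent thresholds $\tau_a$ for $a\in\cI$, and $\tau_{b,m,N}$ for $b\in B^+$, $m\in\N$, $N\in\cN_0$. All have the above density, except that $\tau_a$ is uniform on $(0,2)$ for $a\in B\times\{k\}$. Let $x$ read the threshold $\tau_a^x=\tau_{b,m,N_b^x}$ if $a=(b,m)$ is special for $x$, and $\tau^x_a=\tau_a$ otherwise. We say that $x$ is \emph{accepted} if $\tau_a^x$ accepts $x_a$ for every $a$. This has probability $2^{-\#B}P_k(x)$.

Put $G_b(t)=\sin^2(\pi t)e^{\pi\ii\kappa_bt}$ and $\psi_b(\tau)=-2G_b'(\tau)/(\pi\sin\pi\tau)$. The function $\psi_b$ is bounded and has mean zero. For $0\le t\le1$, its integral over the event that $\tau$ accepts $t$ is $G_b(t)$. The same holds for all $t$, because $\kappa_b$ is odd and so $G_b(t-1)=-G_b(t)$. Hence
\[
\mathbb E[\psi_b(\tau)\mid\tau\text{ accepts }t]=4\sin^2\frac{\pi t}2\,e^{\pi\ii\kappa_bt}.
\]
It follows that $\mathbb E[1+K\psi_b(\tau)\mid\tau\text{ accepts }t]=ze^{\pi\ii\kappa_bt}$, where $z=e^{-\pi\ii\kappa_bt}+4Ky^2$ and $y=|\sin(\pi t/2)|$. For $K\ge\kappa_b^2$ we have $\operatorname{Re}z\ge1+Ky^2$ and $|\operatorname{Im}z|\le2|\kappa_b|y$. Fix $K$ so large that always $|z|\ge1$ and $|\arg z|\le1/\#B$. For $b\in B^+$ define
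\[
Z_b(x)=\operatorname{Re}\sum_{m\in H(N_b^x)}e^{-\pi\ii Y^x(m)}\psi_b(\tau_{b,m}^x)\prod_{b'\in B\setminus\{b\}}\big(1+K\psi_{b'}(\tau^x_{b',m})\big).
\]
Given that $x$ is accepted, the summands are independent and bounded. By \eqref{phase}, the real part of the $m$th summand has conditional mean at least $2\sin^2(\pi x_{b,m}/2)$. Say that $x$ \emph{passes} if it is accepted and $Z_b(x)\ge c_1s$ for all $b\in B^+$. By \eqref{dist} and Chebyshev's inequality,
\begin{equation}\label{pass}
\mathbb P(x\text{ passes})\ge2^{-\#B-1}P_k(x).
\end{equation}

\smallskip
{\bf Step 3.} We prove the following by induction on $\#B'$.

\smallskip\noindent
{\bf Claim.} \emph{Let $\emptyset\ne B'\subset B^+$, and fix all thresholds other than the $\tau_{b,m,N}$ with $b\in B'$. Let $\cC\subset\cE$ be a family on which $N_b^x$ is constant for each $b\in B^+\setminus B'$, and whose members are accepted at every coordinate where they read a fixed threshold. If $\omega(x)$ is the conditional probability that $x$ passes, then $\omega(\cC):=\sum_{x\in\cC}\omega(x)\le s^Ce^{-cs}$.}
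\smallskip

Two members of $\cC$ cannot conflict at a coordinate where they read the same fixed threshold. So they conflict at some $(b,m)$, with $b\in B'$, that is special for one of them. Write $x\to y$ if $x=y$ or if such a coordinate is special for $x$. Then $\sum_{x\to y}\omega(x)\omega(y)\ge\frac12\omega(\cC)^2$, so some $x$ satisfies $\omega(\{y:x\to y\})\ge\frac12\omega(\cC)$. This $x$ has $O(s)$ special coordinates. Hence a subfamily of weight at least $(c/s)\omega(\cC)$ either equals $\{x\}$, or consists of members conflicting with $x$ at one and the same special coordinate. In the second case the subfamily is constant at a coordinate where $\cC$ was not.

Repeat this at most $R\,\#B$ times. We reach a subfamily $\cC'$ with $\omega(\cC')\ge s^{-C}\omega(\cC)$ that is either a singleton or, for some $b\in B'$, constant at $R$ coordinates $(b,m)$ with $|m-\ell|\le\delta\ell$. By \eqref{h1} and Lemma \ref{arith}(i), in both cases $N_b^x$ is constant on $\cC'$ for some $b\in B'$.

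If $\#B'>1$, fix the thresholds $\tau_{b,m,N}$ for this $b$, discard the members of $\cC'$ that they reject, apply the induction hypothesis, and integrate. If $B'=\{b\}$, all members of $\cC'$ read the same thresholds, so at most one is accepted. They also have the same $Z_b$, which is a sum of $O(s)$ independent bounded variables of mean zero. Hoeffding's inequality gives $\omega(\cC')\le\mathbb P(Z_b\ge c_1s)\le e^{-cs}$. This proves the Claim.

Take $B'=B^+$, let $\cC$ consist of all members of $\cE$ not rejected by a fixed threshold, and integrate. By \eqref{pass}, $\sum_xP_k(x)\le Cs^Ce^{-cs}\le C\ell^{-c}$.
\end{proof}

We now bring in completeness. Let $\Lambda$ be a spectrum of $\mu$. After a generic translation, $X_{i,j}(\lambda)\notin\Z$ for all $\lambda\in\Lambda$, all $j$, and all $i$ with $w_i\ne0$. Let $\cL$ be the set of lifts $x$ of elements of $\Lambda$ with $P(x)>0$. By Theorem \ref{JP} and Lemma \ref{lift}, any two members of $\cL$ conflict and $\sum_{x\in\cL}P(x)=1$. Each $x\in\cL$ determines its array $X(x)=X(\lambda)$ and its sequence $\epsilon(x)$.

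A \emph{variable} is a pair $(a,\ x_a\bmod1)$ with $x\in\cL$, and we say that $x$ \emph{uses} it at $a$. Its possible \emph{values} are those $t\in\{x_a,x_a+1\}$ with $p(t)>0$. There are two values, except in a row with $w_i=0$, where the only value is $0$. A \emph{selection} $\sigma$ assigns a value to each of the countably many variables. It \emph{agrees} with $x$ at $a$ if it assigns $x_a$ to the variable used by $x$ at $a$. It \emph{selects} $x$ if it agrees with $x$ everywhere.

Give the variables independent values, the value $t$ having probability $p(t)$. Then $x$ is selected with probability $P(x)$, and these events are disjoint. So almost every selection selects exactly one element. Let $\Omega$ be the set of selections that still select an element after any change of finitely many values. Since every value has positive probability, $\mathbb P(\Omega)=1$.

A \emph{condition} is a pair $(F,\sigma)$, where $\sigma\in\Omega$, $F\subset\cL$ is finite, and $\sigma$ agrees with each member of $F$ at all but finitely many coordinates. A variable is \emph{frozen} if it is used by a member of $F$ or has only one value. Let $E\subset\Omega$ be the set of selections equal to $\sigma$ on the frozen variables, and let $\cL_E$ be the set of elements that they select. We may replace $\sigma$ by any member of $E$. Since $\sum_a(1-p(x_a))<\infty$ for each $x\in\cL$,
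\begin{equation}\label{pos}
\mathbb P(E\cap\{x\text{ is selected}\})>0\qquad(x\in\cL_E).
\end{equation}

A track $\Theta$ is \emph{free}, with \emph{witness} $x\in\cL_E$, if $X(x)|_\Theta$ is nonzero and differs from $X(f)|_\Theta$ for every $f\in F$. These differences tend to $0$ and have finitely many zeros by Theorem \ref{Sch}. So a witness uses only finitely many frozen variables on $\Theta$. The track is \emph{pinned} if $\cL_E$ splits into finitely many parts such that, on each part, $X(x)\bmod1$ is independent of $x$ at some $2n$ consecutive points of $\Theta$. A track that is not free is pinned, and a pinned track remains pinned when $E$ shrinks.

\begin{lemma}\label{pin}
Let $\#I\ge2$. There is a condition for which all tracks in $I\times\Z$ are pinned and at least one of them is free.
\end{lemma}
\begin{proof}
At most one $w_i$ is zero, since the digits are distinct. So for $F=\emptyset$ some track in $I\times\Z$ is free. As there are finitely many tracks, it suffices to prove the following: if $\Theta\subset I\times\Z$ is free for $(F,\sigma)$, there is a condition with $E'\subset E$ for which $\Theta$ is pinned and some track in $I\times\Z$ is free.

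We may assume that $\sigma$ selects a witness $x$. Let $J$ consist of $6n$ consecutive points of $\Theta$ at which $x$ uses unfrozen variables. For $a\in J$, change the value of the variable used by $x$ at $a$, and let $f_a$ be the element then selected. It must conflict with $x$, and can do so only at $a$. Thus $f_a$ disagrees with $\sigma$ exactly at $a$. Put $F'=F\cup\{x\}\cup\{f_a:a\in J\}$.

Choose $a^*=(i,m)\in\Theta$ far to the right of $J$, so that $x$ uses an unfrozen variable at $a^*$ and the following hold for all $f,f'\in F'$ and all rows $i'$:
\begin{itemize}
\item $|X_{i',m}(f)|<\frac12$, $\epsilon_m(f)=0$, and $\sigma$ agrees with $f$ at $(i',m)$;
\item if $X_{i',m}(f)=X_{i',m}(f')$, then $X(f)=X(f')$ on the track through $(i',m)$.
\end{itemize}
Let $\sigma'$ be obtained from $\sigma$ by changing the variable used by $x$ at $a^*$. Then $(F',\sigma')$ is a condition and $E'\subset E$.

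Let $y\in\cL_{E'}$. It can conflict with $f\in F'$ only where $f$ disagrees with $\sigma'$. Also $y\ne x$ and $y\ne f_a$, since these elements do disagree with $\sigma'$. Hence $y$ conflicts with $x$ exactly at $a^*$, and its conflicts with $f_a$ lie in $\{a,a^*\}$. By Lemma \ref{lift}(ii) and (iii), for each $a\in J$ one of the following holds:
\begin{enumerate}[(1)]
\item $y$ conflicts with $f_a$ at $a$, so that $y_a=x_a$;
\item $y$ conflicts with $f_a$ at $a^*$ and coincides with it at $(i',m)$ for some $i'\ne i$.
\end{enumerate}
Suppose that (2) holds with the same $i'$ for two points $a=(i,j)$ and $a'$ of $J$. Then $X(f_a)-X(f_{a'})$ is an integer, and hence zero, at $(i,m)$ and $(i',m)$. So it vanishes at $(i,j)$ and $(i',j)$ as well. Thus $f_a$ and $f_{a'}$ use the same variable at $a$, and they conflict there because only $f_{a'}$ agrees with $\sigma$. Therefore $\epsilon_j(f_a)\ne\epsilon_j(f_{a'})$, and they also conflict at $(i',j)$. This is impossible, since both agree with $\sigma$ there. So (1) holds for all but at most two $a\in J$. Consequently $y$ coincides with $x$ on one of the three thirds of $J$, and $\Theta$ is pinned.

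Finally, take any $y\in\cL_{E'}$. If $\epsilon_m(y)=0$, then $X_{a^*}(y)-X_{a^*}(x)$ is odd, so $|X_{a^*}(y)|>\frac12$ and $\Theta$ is free. If $\epsilon_m(y)=1$, take $i'\in I\setminus\{i\}$. Then $X_{i',m}(y)\ne0$ because $P(y)>0$. Also $X_{i',m}(y)\ne X_{i',m}(f)$ for $f\in F'$, because $y$ and $f$ do not conflict at $(i',m)$. So the track through $(i',m)$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Take the condition of Lemma \ref{pin}, and let $S$ be the union of the free tracks in $I\times\Z$. Suppose that an odd vector $\kappa$ contradicts the theorem, and let $B$ be its support. Fix a multiple $q'$ of $q$ with $q'>2|j|$ for all $(i,j)\in B$. For $b=(i,j)\in B$, identify $(b,m)$ with the coordinate $(i,j+q'm)$.

By Lemma \ref{den}(i), $\cL_E$ splits into finitely many parts on each of which, in the rows of $I$, the differences $X(x)-X(x')$ are rational, vanish outside $S$, and lie in a finitely generated group. On each part we may thus write, in these rows,
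\[
X(x)=\zeta+U^x+N^x,\qquad U^x\in\cU_I,\quad N^x\in\cN_I,
\]
where $\zeta$ comes from a fixed member of the part. The projection onto $\cU_I$ is a polynomial in $A^q$, so $U^x$ and all $A^{-q'm}U^x$ vanish outside $S$. Therefore $\sum_b\kappa_bU^x_{b,m}=0$ for all $m$. As $\kappa$ has even column sums, $\epsilon(x)$ contributes nothing to $\sum_b\kappa_bx_{b,m}$ modulo $2$. So the sequences $m\mapsto\zeta_{b,m},\,U^x_{b,m},\,N^x_{b,m}$ satisfy \eqref{h1} and \eqref{h2}. The spaces $\cU$ and $\cN$ spanned by such subsequences of $\cU_I$ and $\cN_I$ are as in Lemma \ref{arith}, since $\theta^{q'}$ is an algebraic integer only when $\theta$ is. Proposition \ref{tail} gives, for any fixed $C$,
\begin{equation}\label{upper}
\sum_{y\in\cL_E,\ \scl(y)\ge k-C}P_k(y)\longrightarrow0\qquad(k\to\infty).
\end{equation}

Let $x$ be a witness of a free track that meets $B$. Let $k$ be large, and let $\sigma\in E$ select $x$. Consider all elements selected after changing finitely many unfrozen variables at the coordinates $B\times\{k\}$. They belong to $\cL_E$ and conflict with each other within $B\times\{k\}$. They thus give disjoint unit cubes in $(\R/2\Z)^B$, so they are finite in number. For such an element $y$, let $V(y)$ be the set of unfrozen variables that it uses at $B\times\{k\}$, and let $V=\bigcup_yV(y)$. The discrete cube of assignments to $V$ is partitioned into subcubes, one for each $y$, defined by agreement with $y$ on $V(y)$.

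Choose $y$ with $V(y)$ of maximal size. It is nonempty, because $V(x)$ is. The parity character of the variables in $V(y)$ sums to zero over the whole cube, and over the subcube of each $y'$ with $V(y')\ne V(y)$. Hence some $y'$ has $V(y')=V(y)$ and conflicts with $y$ at an odd number of these variables. At the other coordinates of $B\times\{k\}$, both $y$ and $y'$ use frozen variables, whose values tend to $0$ as $k\to\infty$. Therefore, uniformly in $\sigma$,
\[
\sum_b\kappa_b(y_{b,k}-y'_{b,k})\equiv1+o(1)\pmod2.
\]
By \eqref{h2} and \eqref{scale}, one of $y,y'$ has scale at least $k-C$. It agrees with $\sigma$ outside $B\times\{k\}$. For a given element $y$, such agreement has probability $P_k(y)$. So the sum in \eqref{upper} is at least the positive number \eqref{pos}, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{suf}}

We argue by induction within a larger class of products. As in \cite{DHL}, either a compactness argument produces a spectrum, or the problem splits into a base and a fibre.

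A \emph{system} consists of finitely many \emph{cells}, each with two or three ordered rows, and a nondegenerate real recurrence space $\cV$ of arrays $x=(x_{\iota,i,j})$. Here $\iota$ is the cell, $i$ the row within it, and $j\in\Z$ the column. Put
\[
\Pi(x)=\prod_\iota\prod_{j\ge0}\Phi(x_{\iota,1,j},x_{\iota,2,j},\dots).
\]
This function is continuous on the space $\ell^2$ of arrays that are square summable over $j\ge0$, and there it vanishes only when a factor vanishes. The system is \emph{complete} if, for every countable $\mathcal Y\subset\ell^2$, there is a countable $\Lambda\subset\cV$ such that
\[
\Pi(\lambda-\lambda')=0\quad(\lambda\ne\lambda'\text{ in }\Lambda),\qquad\sum_{\lambda\in\Lambda}\Pi(y+\lambda)=1\quad(y\in\mathcal Y).
\]

A \emph{step} is a triple $a=(\iota,i,j)$ with $i\ge2$. An array $x$ is \emph{trivial} at $a$ if $x_{\iota,1,j},\dots,x_{\iota,i,j}$ are integers of equal parity. A \emph{schedule} gives the steps distinct times $j+\theta_{\iota,i}$, with $\theta_{\iota,i}\ge0$ increasing in $i$, in such a way that every step $a$ has a \emph{switch}. By this we mean an array $\phi_a\in\cV$ that is trivial at all earlier steps, and that becomes trivial at $a$ when $1$ is added to its entry at $a$.

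A set $S$ of rows determines two new systems. The \emph{base} consists of the cells with at least two rows in $S$, restricted to their rows in $S$; its space is the restriction of $\cV$. The \emph{fibre} consists of the cells not contained in $S$; if such a cell has two rows in $S$, we delete the later one. Its space consists of the arrays of $\cV$ that vanish on $S$.

\begin{lemma}\label{glue}
If the base and the fibre are complete, then so is the system.
\end{lemma}
\begin{proof}
We have $\Phi(t_1,t_2,t_3)=\Phi(t_1,t_2)\Phi(t,t_3)$, where $t\in[0,1]$ is chosen with $p(t)\Phi(t_1,t_2)=p(t_1)p(t_2)$. Near the origin, $t=O(|t_1t_2|)$. So for each $y\in\ell^2$ there is a square summable fibre array $y'$ such that
\[
\Pi(y+\lambda)=\Pi_{\rm base}(y)\,\Pi_{\rm fibre}(y'+\lambda)
\]
whenever $\lambda\in\cV$ vanishes on $S$. Choose $\Lambda_1\subset\cV$ whose restriction serves the base for $\mathcal Y$. Then choose $\Lambda_2$ serving the fibre for $\{(y+\lambda)':y\in\mathcal Y,\lambda\in\Lambda_1\}$. The set $\Lambda_1+\Lambda_2$ has both required properties.
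\end{proof}

Now fix a system with a schedule, and an integer $K>\max\theta_{\iota,i}$. For real $k$, let $\Gamma_k$ be the group of arrays in $\cV$ that are trivial at all steps of time less than $k$. It is discrete, and $A\Gamma_k=\Gamma_{k+1}\subset\Gamma_k$. All these groups have the same span, which contains the switches, and we replace $\cV$ by this span. Then the $\Gamma_k$ are lattices in $\cV$. Moreover, $\cU=\Q\Gamma_0$ is a rational recurrence space on which $A$ has an integer characteristic polynomial.

Let $\Pi_k$ be obtained from $\Pi$ by omitting from each factor the arguments at steps of time at least $k$. It is $\Gamma_k$-periodic and decreases to $\Pi$ as $k\to\infty$. Let $a$ be a step in a column $j\ge0$, let $k$ be its time, and let $k'$ be the time of the next step. By \eqref{split},
\begin{equation}\label{mart}
\Pi_{k'}(x)+\Pi_{k'}(x+\phi_a)=\Pi_k(x).
\end{equation}

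\begin{lemma}\label{compact}
The system is complete provided that
\begin{equation}\label{star}
\text{for every $x\in\cV$ with $\Pi_K(x)>0$ there is $\gamma\in\Gamma_K$ with $\Pi(x+\gamma)>0$.}
\end{equation}
\end{lemma}
\begin{proof}
We first find $c_0>0$ such that, for each $y\in\ell^2$, all large integers $k$ and all $x\in\cV$,
\begin{equation}\label{equi}
\Pi(y+x+\gamma)\ge c_0\Pi_k(y+x)\quad\text{for some }\gamma\in\Gamma_k.
\end{equation}
Assume that $\Pi_k(y+x)>0$, and let $L$ be the number of steps with time in $[k,k+K)$. By \eqref{mart}, some $x'\in x+\Gamma_k$ satisfies $\Pi_{k+K}(y+x')\ge2^{-L}\Pi_k(y+x)$. Let $G$ be the product of the factors of $\Pi(y+x')$ with $j<k$. Then
\[
\Pi_{k+K}(y+x')=G\cdot\Pi_K(A^{-k}(y+x')),\qquad G\le\Pi_k(y+x).
\]
Hence $G\ge2^{-L}\Pi_k(y+x)$ and $\Pi_K(A^{-k}(y+x'))\ge2^{-L}$. Since $A^{-k}y\to0$ in $\ell^2$, for large $k$ the array $A^{-k}x'$ lies in $\{z\in\cV:\Pi_K(z)\ge2^{-L-1}\}$. This set is compact modulo $\Gamma_K$. By \eqref{star} and continuity, there is $c>0$ such that each $z$ in it has some $\gamma'\in\Gamma_K$ with $\Pi(y'+z+\gamma')\ge c$ for all $\|y'\|\le c$. For $z=A^{-k}x'$ we get $\Pi(y+x'+A^k\gamma')\ge cG$, which proves \eqref{equi}.

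Call a finite set $\Lambda\subset\cV$ a \emph{$k$-basis} if $\Pi_k$ vanishes on the differences of its distinct elements and $\sum_\lambda\Pi_k(y+\lambda)=1$ for all $y$. The set $\{0\}$ is a $0$-basis. By \eqref{mart}, replacing $\Lambda$ by $\Lambda+\{0,\phi_a\}$ for the successive steps in columns $j\ge0$ enlarges a $k$-basis to a $k'$-basis, for any $k'>k$. Each element of a $k'$-basis may be translated by $\Gamma_{k'}$.

Let $y_1,y_2,\dots$ list each element of $\mathcal Y$ infinitely often, and let $\Lambda_1=\{0\}$. Given the basis $\Lambda_\nu$, put $Q_\nu(y)=\sum_{\lambda\in\Lambda_\nu}\Pi(y+\lambda)\le1$. Choose $k$ so large that \eqref{equi} holds for $y_\nu$ and $\sum_{\lambda\in\Lambda_\nu}\Pi_k(y_\nu+\lambda)\le Q_\nu(y_\nu)+1/\nu$. Enlarge $\Lambda_\nu$ to a $k$-basis $\Lambda_{\nu+1}$, translating each new element as in \eqref{equi}. Then
\[
Q_{\nu+1}(y_\nu)\ge Q_\nu(y_\nu)+c_0\big(1-Q_\nu(y_\nu)-1/\nu\big).
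\]
So $Q_\nu(y)$ increases to $1$ for each $y\in\mathcal Y$, and $\bigcup_\nu\Lambda_\nu$ is the required set.
\end{proof}

\begin{lemma}\label{reduce}
If \eqref{star} fails, there is a set $S$ of rows for which the base and the fibre both have at least one cell and both have schedules.
\end{lemma}
\begin{proof}
There is a coset $x+\Gamma_{k_0}$, with $k_0=K$, on which $\Pi_{k_0}>0$ and $\Pi=0$. A \emph{branch} is a sequence $(x_k)_{k\ge k_0}$ in this coset with $x_{k+1}\in x_k+\Gamma_k$ and $\Pi_k(x_k)>0$. By \eqref{mart}, an element of the coset with $\Pi_k>0$, for a real $k\ge k_0$, can be continued to a branch by adding switches of time at least $k$. Along a branch each entry is eventually constant modulo $1$, so we may speak of the integer entries of the branch.

Fix a $\Q$-linear map $\varrho:\R\to\Q$ with $\varrho(1)=1$. Applied entrywise, it projects $\cV$ onto $\cU$. Let $\hat x$ be the $\cU^0$-component of $\varrho x$ in \eqref{2adic}. The $\cU^0$-components of $\Gamma_k=A^k\Gamma_0$ tend uniformly to $0$. So $\hat x_k$ converges along every branch, and we call its limit the limit of the branch.

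If the limit of a branch is nonzero in some row, then for large $k$ the same is true of all branches in $x_k+\Gamma_k$. Passing to such smaller cosets finitely many times, and increasing $k_0$, we arrange that each row vanishes either in all limits or in none. Let $S$ be the set of rows of the first kind.

\smallskip\noindent
{\bf Claim 1.} \emph{In a row outside $S$, the integer entries of any branch have density zero as $j\to+\infty$.}

Otherwise, for some $h$ and arbitrarily large $j$, the row has $R$ integer entries in $[j,j+h]$. By Lemma \ref{den}(ii), for $k\ge j+h+K$ this row of $A^{-j}\varrho x_k$ lies in a finitely generated group depending only on $h$. Since $A^j\to0$ on $\cU^0$, the limit vanishes in this row, a contradiction.

\smallskip\noindent
{\bf Claim 2.} \emph{Some cell has two rows in $S$.}

We construct a branch. Given $x_k$, translate it by $\Gamma_k$ so that $A^{-k}x_k$ lies in a fixed bounded set. For a fixed integer $h$, its entries in the columns $j\ge k+h$ then have modulus less than $1$. Since $\Pi(x_k)=0$, it follows that $\Pi_{k+h+K}(x_k)=0$. Consider the step $(\iota,i,j)$ at which the product first becomes zero. Its time lies in $[k,k+h+K)$, and two of the entries of $x_k$ at $(\iota,1,j),\dots,(\iota,i,j)$ are integers. Add the switch of this step, continue to time $k+h+K$, and repeat. In the resulting branch, the columns in which some cell has two integer entries occur with bounded gaps. Claim 2 now follows from Claim 1.

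\smallskip\noindent
{\bf Claim 3.} \emph{Let $a=(\iota,i,j)$ have time $k\ge k_0$. Suppose that, along some branch, the entry at $a$ is not an integer, or none of the entries at $(\iota,i',j)$ with $i'<i$ is an integer. Then $a$ has a switch that vanishes on $S$.}

Let $k'$ be the time of the next step, and let $x'$ be a late term of the branch. By the hypothesis, both $\Pi_{k'}(x')$ and $\Pi_{k'}(x'+\phi_a)$ are positive. So there is a second branch whose late terms differ from those of the first by elements of $\phi_a+\Gamma_{k'}$. Put $\Gamma=\Z\phi_a+\Gamma_{k'}$, and let $\chi:\Gamma\to\Z/2\Z$ have kernel $\Gamma_{k'}$. The elements with $\chi=1$ are switches of $a$. Extend $\chi$ to $\Gamma\otimes\Z_2$. Since $A\Gamma\subset\Gamma_{k'}$, it vanishes on the $\cU^1$-part of this module. Therefore the difference of the two limits is an element of $\Gamma\otimes\Z_2$ that vanishes on $S$ and has $\chi=1$. Vanishing on $S$ is a rational linear condition, so this element is a $\Z_2$-combination of elements of $\Gamma$ that vanish on $S$. One of them has $\chi=1$, which proves Claim 3.

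\smallskip
Suppose that $S$ contains all rows. A switch is nonzero, so by Claim 3 all entries of a branch in late columns are integers. Within each cell and column they have equal parity, since $\Pi_k(x_k)>0$. For large $k$, the array $x_k$ is thus trivial at all steps in $\dim\cV$ consecutive columns to the right of $K$. The monic integer recurrence satisfied by $A$ propagates this to all columns on their left. So $x_k\in\Gamma_K$, and the original coset contains $0$. This contradicts $\Pi(0)=1$.

Hence the fibre has a cell, and by Claim 2 so has the base. Let each of their steps keep the time that it had in the given system. The restricted switches give a schedule for the base. For a step of the fibre, either its row lies outside $S$, or all earlier rows of its original cell do. By Claims 1 and 3, some shift of this step has a switch vanishing on $S$. Shifting back gives a schedule for the fibre.
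\end{proof}

\begin{proof}[Proof of Theorem \ref{suf}]
The numbers of steps per column in the base and in the fibre add up to that of the system. By induction on this number, Lemmas \ref{glue}--\ref{reduce} show that every system with a schedule is complete.

Consider the system with cells $\iota=1,\dots,q$ and arrays $x_{\iota,i,j}=X_{i,\iota+qj}(\lambda)$, $\lambda\in\R^n$. It is nondegenerate by the choice of $q$, and $\Pi=|\hat\mu(\lambda)|^2$ by \eqref{prod}. Its steps are the coordinates $(2,m)$ and $(3,m)$ of $X$. The array $X(\lambda)$ is trivial at $(2,m)$ exactly when $\ip{\lambda}{M^{-m}u}$ and $\ip{\lambda}{M^{-m}u'}$ are integers. It is trivial at $(3,m)$ exactly when $\ip{\lambda}{M^{-m}v}$ is an integer as well.

If $r<\infty$, give these two steps the times $m/q$ and $(m+r+\frac12)/q$. Definition \ref{delay} says that $X(M^{*m}\xi)$ and $X(M^{*m}\eta)$ are their switches, so the system is complete. If $r=\infty$, let $S$ consist of the first two rows of every cell. Then the arrays $X(M^{*m}\xi)$ give a schedule for the base, and the arrays $X(M^{*m}\eta)$ give one for the fibre. The system is complete by Lemma \ref{glue}.

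In both cases, take $\mathcal Y=X(\Q^n)$ and choose one preimage in $\R^n$ for each element of the resulting set $\Lambda$. By Theorem \ref{JP}, these preimages form a spectrum.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{main2} and \ref{main3}}

It remains to pass from odd vectors to Definition \ref{delay}. Let $\cU$ be a rational recurrence space of three-row arrays whose eigenvalues are algebraic integers. For $0\le r\le\infty$, put
\[
\Delta_r=\{\kappa\in\Z_2[[z]]^3:\ \kappa_1+\kappa_2+\kappa_3\equiv0\ (\mathrm{mod}\ 2),\ z^r\mid\kappa_3\},
\]
where $r=\infty$ means that $\kappa_3=0$. We view $\kappa$ as an array by placing the coefficient of $z^k$ in $\kappa_i$ at $(i,-k)$. For $U\in\cU^0$ the sum $\kappa\cdot U$ converges, and $(z\kappa)\cdot U=\kappa\cdot AU$. Let $\cK_r$ be the set of $\kappa\in\Delta_r$ that annihilate $\cU^0$. It is a compact $\Z_2[[z]]$-module. A $2$-adic integer is called odd if it is a unit, and even otherwise.

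\begin{lemma}\label{dual}
\begin{enumerate}[(i)]
\item Let $a$ be a coordinate such that $\kappa_a$ is even for all $\kappa\in\cK_r$. Then some $U\in\cU$ satisfies $\kappa\cdot U\in\kappa_a+2\Z$ for all $\kappa\in\Delta_r\cap\Z[z]^3$.
\item If $0\ne\kappa\in\cK_0$ and each coefficient of $\kappa$ is odd or zero, then $\cU$ is annihilated by an odd vector with the same nonzero rows as $\kappa$.
\item The conclusion of (ii) also holds if one component of $\kappa\in\cK_0$ is zero and another is a unit of $\Z_2[[z]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The image of $\Delta_r$ in the dual of $\cU^0$ is compact, so it is a free $\Z_2$-module of finite rank. The map $\kappa\mapsto\kappa_a\bmod2$ factors through this module and lifts to a $\Z_2$-linear form on it. Hence some $U'\in\cU^0$ satisfies $\kappa\cdot U'\in\kappa_a+2\Z_2$ on $\Delta_r$. The elements of $\Delta_r\cap\Z[z]^3$ define a finitely generated group of linear forms on $\cU$. Approximate $U'$ by an element of $\cU$, and multiply by an odd integer to clear denominators.

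(ii) Consider the evaluations on $\cU^0$ at the points of the support of $\kappa$. They tend to $0$. So their $\Z_2$-span $G$ is generated by finitely many of them, and all sufficiently remote tails of $\kappa$ define elements of $2G$. We may therefore delete such a tail and compensate by changing the remaining nonzero coefficients by even amounts. This gives a polynomial $\kappa'\in\cK_0$ with the same nonzero rows, whose coefficients are odd or zero.

Let $e>\deg\kappa'$, and let $\mathcal R=\Z_2[A^e]\subset\operatorname{End}\cU^1$. Since $A^e$ is a unit of $\mathcal R$, there is $m\ge\dim\cU$ with $A^{em}\equiv1$ modulo $2\mathcal R$. Then $\sum_{k<2m}A^{ek}\in2\mathcal R$. As the $A^{ek}$ with $k<m$ span $\mathcal R$, some polynomial $h$ with all coefficients odd satisfies $h(A^e)=0$ on $\cU^1$. The vector $h(z^e)\kappa'$ has coefficients that are odd or zero, and it annihilates $\cU\otimes\Q_2$. Among the annihilating vectors supported in its support, the rational ones are dense. A nearby rational one, multiplied by an odd integer, is the required odd vector.

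(iii) Multiply $\kappa$ by a unit so that its unit component becomes $1/(1-z)$. The remaining nonzero component is congruent to it modulo $2$, so (ii) applies.
\end{proof}

We shall use (i) through the following observation. For $U=X(\lambda)$,
\begin{equation}\label{dict}
\begin{gathered}
z^k(1,1,0)\cdot U=2\ip{\lambda}{M^ku},\qquad z^k(1,-1,0)\cdot U=2\ip{\lambda}{M^ku'},\\
z^k(0,1,1)\cdot U=2\ip{\lambda}{M^kv}.
\end{gathered}
\end{equation}

\begin{pro}\label{finite}
If no odd vector annihilates $\cU=\cU_{\{1,2,3\}}$, then $(M,D)$ is admissible with a finite delay.
\end{pro}
\begin{proof}
For $0\le r<\infty$, consider the statements
\begin{itemize}
\item[$(\xi_r)$] the constant term of $\kappa_1$ is even for all $\kappa\in\cK_{r+1}$;
\item[$(\eta_r)$] the coefficient of $z^r$ in $\kappa_3$ is even for all $\kappa\in\cK_r$.
\end{itemize}
If both hold, Lemma \ref{dual}(i) gives arrays $X(\xi)$ and $X(\eta')$. By \eqref{dict}, $\xi$ and $\eta=M^{*r}\eta'$ satisfy Definition \ref{delay}. So it suffices to find such an $r$.

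Modulo $2$, the constant terms of the elements of $\cK_0$ form a subgroup of
\[
\{(0,0,0),\ (1,1,0),\ (0,1,1),\ (1,0,1)\}.
\]
Suppose that it is the whole group. Take $\kappa,\kappa'\in\cK_0$ with constant terms congruent to $(1,1,0)$ and $(0,1,1)$. Then Lemma \ref{dual}(iii) applies to $\kappa-(\kappa_3/\kappa_3')\kappa'$, contrary to the hypothesis. So the subgroup has at most two elements, and after reordering the digits $(\eta_0)$ holds.

If every $(\xi_r)$ failed, compactness would give $\kappa\in\cK_\infty$ with $\kappa_1$ a unit. This is again excluded by Lemma \ref{dual}(iii). Let $r$ be least such that $(\xi_r)$ holds, and suppose that $(\eta_r)$ fails. Then $r\ge1$, and $(\xi_{r-1})$ fails too. A group is not the union of two proper subgroups, so some $\kappa\in\cK_r$ violates both statements. Thus $\kappa_1$ and $z^{-r}\kappa_3$ are units, and by parity so is $\kappa_2$.

We construct $h=\sum h_kz^k\in\Z_2[[z]]$ such that all coefficients of
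\[
h\kappa=\Big(\sum a_kz^k,\ \sum b_kz^k,\ \sum c_kz^k\Big)
\]
are odd or zero. We have $c_k=0$ for $k<r$, and always $a_k+b_k\equiv c_k\pmod 2$. Suppose that $h_0,\dots,h_{k-1}$ have been chosen. They determine $c_k$, which is odd or zero by induction. Each of $a_k,b_k,c_{k+r}$ is an affine function of $h_k$ with odd slope.

\emph{Case 1: $c_k$ is odd.} The two values of $h_k$ that give $a_k=0$ and $b_k=0$, respectively, have opposite parity. Choose the one for which $c_{k+r}$ is odd. Then one of $a_k,b_k$ is zero and the other is odd.

\emph{Case 2: $c_k=0$.} On one parity class of $h_k$, both $a_k$ and $b_k$ are odd. Either $c_{k+r}$ is odd on this class, or it vanishes for one $h_k$ in the class. Choose $h_k$ accordingly.

Since $a_0$ is odd, $h\kappa\ne0$. Lemma \ref{dual}(ii) now contradicts the hypothesis. Hence $(\eta_r)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
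The sufficiency is Theorem \ref{suf}. Suppose that $\mu$ is spectral, and let $S$ be given by Theorem \ref{nec} for $I=\{1,2,3\}$. Note that if an odd vector annihilates an $A$-invariant space, then so do all its shifts.

\emph{Case 1: $S$ meets at least two rows.} An odd vector has at least two nonzero rows, so one of its shifts meets $S$. Hence no odd vector annihilates $\cU_{\{1,2,3\}}$, and Proposition \ref{finite} applies.

\emph{Case 2: $S$ lies in one row.} Reorder the digits so that this is the third row. Let $\cU$ be the space of arrays in $\cU_{\{1,2,3\}}$ whose first two rows vanish. No odd vector with a nonzero third row annihilates $\cU$. If some $\kappa\in\cK_0$ had $\kappa_3$ a unit, then $(0,\kappa_3,\kappa_3)\in\cK_0$, and Lemma \ref{dual}(iii) would give such a vector. So Lemma \ref{dual}(i) applies with $r=0$ and $a=(3,0)$, and yields $X(\eta)\in\cU$. By \eqref{dict}, $\eta$ has the properties required for delay $\infty$.

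Next take $\cU=\cU_{\{1,2\}}$. An odd vector supported in the first two rows has both of them nonzero. By Theorem \ref{nec} with $I=\{1,2\}$, it cannot annihilate $\cU$. By Lemma \ref{dual}(iii), the constant term of $\kappa_1$ is even on $\cK_\infty$. Lemma \ref{dual}(i), with $r=\infty$ and $a=(1,0)$, now gives the required $\xi$. So $(M,D)$ is admissible with delay $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
``(i)$\Rightarrow$(iii)'' Take $r,\xi,\eta$ from Theorem \ref{main}. The digits sum to zero, so up to order and signs the $w_i$ are $2\alpha$, $2\beta$ and $2(\alpha+\beta)$. Thus $w_3=\pm w_1\pm w_2$, and $v$ lies in the span of $u,u'$. This excludes $r=\infty$.

By Definition \ref{delay}, the columns $j\le r$ of $X(\eta)$ and the columns $j<0$ of $X(\xi)$ are congruent modulo $2$ to $(0,0,0)$ or $(1,1,0)$. The columns $j<0$ of $X(\eta)$ and $j<-r$ of $X(\xi)$ are even. Column $0$ is congruent to $(1,1,0)$ for $\eta$, and to $(1,0,1)$ or $(0,1,1)$ for $\xi$. For $j=-r,\dots,-1$ in turn, add $M^{*j}\eta$ to $\xi$ if column $j$ of $X(\xi)$ is not even. This makes all negative columns even and preserves the description of column $0$. It follows that
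\[
G=2\begin{pmatrix}\ip{\xi}{\alpha}&\ip{\xi}{\beta}\\ \ip{\eta}{\alpha}&\ip{\eta}{\beta}\end{pmatrix}
\]
is an integer matrix with odd determinant. In particular, $\alpha,\beta$ form a basis. The matrix $M_0$ of $M$ in this basis satisfies $GM_0^k\in M_2(2\Z)$ for all $k\ge1$. So the entries of $M_0$ have the stated form. Its powers have bounded denominators, so its eigenvalues are algebraic integers, and (iii) follows.

``(iii)$\Rightarrow$(ii)'' Work in the basis $\alpha,\beta$. The lattice $L=\Z^2+M_0\Z^2$ is $M_0$-invariant by the Cayley--Hamilton theorem, and it contains $\Z^2$ with odd index. Since $\frac12M_0$ has odd denominators, $M_0L\subset2L$. In a basis of $L$, the matrix becomes some $\tilde M\in M_2(2\Z)$ and the digits form a complete residue system modulo $2$. This pair is admissible, with $S=\frac12\tilde M^*\{0,1\}^2$.

``(ii)$\Rightarrow$(i)'' Admissible pairs generate spectral measures \cite{DHL}, and spectrality is preserved by invertible linear maps.
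\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the following facts from \cite{LW}. The set $T(M,D)$ has positive measure if and only if $D+MD+\dots+M^{k-1}D$ has $4^k$ elements for every $k$, and in that case it is a translational tile. The normalized Lebesgue measure on it is then $\mu$.

``(iii)$\Rightarrow$(ii)'' Consider the $4^k$ vectors $\sum_{j=1}^kM^{*j}(a_j\xi+b_j\eta)$ with $a_j,b_j\in\{0,1\}$. The difference of two of them corresponds to a signed sum of distinct switches from the proof of Theorem \ref{suf}. The factor of \eqref{prod} in the column of the earliest of these switches vanishes; if $r=\infty$, we put the steps of the base first. So these vectors are orthogonal for $\delta_{M^{-1}D}*\cdots*\delta_{M^{-k}D}$, and this measure has $4^k$ atoms. Hence $T(M,D)$ has positive measure, and it is spectral by Theorem \ref{suf}.

``(ii)$\Rightarrow$(i)'' A spectral set has positive measure.

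``(i)$\Rightarrow$(iii)'' For $0\ne\gamma\in\Z^n$ we have $\hat\mu(\gamma)=\hat\mu(M^{*k}\gamma)$ for all $k\ge0$. So $\hat\mu(\gamma)=0$ by the Riemann--Lebesgue lemma. The set $\Z^n\cap M^{*k}[0,1)^n$ has $4^k$ points. For the difference of two of them, a factor of \eqref{prod} with $j\le h:=k+C$ vanishes, where the integer $C$ is independent of $k$. Restrict all their lifts $x$ to the columns $1,\dots,h$. By Lemma \ref{lift}, the resulting $4^k2^h$ cubes $x+[-\frac12,\frac12)^{3h}$ in $(\R/2\Z)^{3h}$ are disjoint. Their union $W$ has normalized Haar measure $4^{-C}$.

Suppose that an odd vector $\kappa$ annihilates $\cU_{\{1,2,3\}}$, which contains $X(\Z^n)$. For each shift $\kappa'$ of $\kappa$ supported in the columns $1,\dots,h$, we have $\kappa'\cdot x\equiv0\pmod2$ at all the centres $x$. Hence
\[
\Big|\int_We^{\pi\ii\kappa'\cdot t}\,dt\Big|=4^{-C}\prod_{\kappa_a\ne0}\frac2{\pi|\kappa_a|}.
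\]
The number of such shifts tends to infinity with $k$, contrary to Bessel's inequality. So Proposition \ref{finite} gives (iii).
\end{proof}

We close with two examples. They show that infinite delay cannot be omitted from Theorem \ref{main}, and that the matrix of a spectral measure need not be similar to an integer matrix.

\begin{ex}
Let $M=\begin{pmatrix}4&t\\0&4\end{pmatrix}$ and $D=\{0,1\}^2$. Then $\mu_{M,D}$ is spectral for every real $t$. If $t$ is irrational, $(M,D)$ is not admissible with any finite delay.
\end{ex}
\begin{proof}
Definition \ref{delay} holds with $u=u'=e_1$, $v=e_2$, $\xi=\frac12e_1$, $\eta=\frac12e_2$ and $r=\infty$. For a finite delay, each $\lambda\in\{\xi,\eta\}$ would satisfy $\ip{\lambda}{M^ke_1},\ip{\lambda}{M^ke_2}\in\Z$ for large $k$. Then $\lambda_1$ and $kt\lambda_1+4\lambda_2$ are rational for large $k$, so $\lambda_1=0$ when $t$ is irrational. But the exponentials with frequencies $0,\xi,\eta,\xi+\eta$ are orthogonal on $D$, so they cannot all depend on the second coordinate alone.
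\end{proof}

\begin{ex}
Let $M=\operatorname{diag}(4,\pi)$ and $D=\{0,v,2v,3v\}$, where $v=(1,1)^t$. Then $\mu_{M,D}$ is spectral.
\end{ex}
\begin{proof}
Take $u=u'=2v$, $\xi=\frac14e_1$, $\eta=\frac12e_1$ and $r=0$.
\end{proof}

Some integrality is nevertheless forced. In Definition \ref{delay}, the numbers $\ip{\eta}{M^kv}$, $k\ge1$, form a nonzero linear recurrence sequence of integers. Its monic minimal polynomial has integer coefficients and divides the characteristic polynomial of $M$. Our proofs depend on the identity \eqref{prod} and do not cover larger digit sets, so the following question is left open here. For $n=1$ and integer digits it is answered by \cite{Lu}.

\medskip
{\bf (Qu 2):} Let $\#D\ge5$ and suppose that $\mu_{M,D}$ is spectral. Must the characteristic polynomial of $M$ have a nonconstant monic factor with integer coefficients?

\end{document}
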